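\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Freeness for semi-log canonical surfaces]
{A short proof of Fujita-type freeness for semi-log canonical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's effective basepoint-free theorem for
semi-log canonical curves and surfaces, with the original bounds and with
real boundaries. It uses neither quasi-log schemes nor the classification
of log canonical surface singularities. The only vanishing theorem needed
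in dimension two is the Kawamata--Viehweg theorem on a smooth surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The ground field is $\mathbb C$. In \cite{fujino-main}, Fujino formulated
the following version of Fujita's freeness conjecture.

\begin{conj}[{\cite[Conjecture 1.1]{fujino-main}}]\label{conj}
Let $D$ be a Cartier divisor on a projective semi-log canonical pair
$(X,\Delta)$ of dimension $n$. Suppose that $A=D-(K_X+\Delta)$ satisfies
\begin{itemize}
\item[(1)] $A^n\cdot X_i>n^n$ for all irreducible components $X_i$ of $X$, and
\item[(2)] $A^d\cdot W\geq n^d$ for all irreducible subvarieties $W$ of
dimension $d$, where $0<d<n$.
\end{itemize}
Then $|D|$ has no base points.
\end{conj}

Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{thm}[{\cite[Theorem 1.3]{fujino-main}}, see Theorems \ref{thm-curve}
and \ref{thm-surface}]\label{thm-main}
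Conjecture \ref{conj} is true for $n=1$ and $n=2$.
\end{thm}

We recall a typical application.

\begin{cor}[{see \cite[Corollaries 1.4 and 1.5]{fujino-main}}]\label{cor}
Let $(X,\Delta)$ be a projective semi-log canonical surface and let $I$ be a
positive integer for which $I(K_X+\Delta)$ is Cartier. If $K_X+\Delta$ is
ample, then $|mI(K_X+\Delta)|$ is basepoint-free for $m\geq 4$, and also for
$m=3$ when $I\geq 2$. If $-(K_X+\Delta)$ is ample, then $|-mI(K_X+\Delta)|$
is basepoint-free for $m\geq 2$.
\end{cor}

The proof in \cite{fujino-main} starts from the quasi-log structure on $X$
constructed in \cite{fujino-slc}. It then applies the adjunction and vanishing
theorems for quasi-log schemes, which rest on mixed Hodge theory. Fujino and
H.~Liu \cite{fujino-liu} gave a second proof, valid for all quasi-log canonical
curves and surfaces, which also uses variations of mixed Hodge structure.
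For threefolds, see \cite{liu}. Pluricanonical systems on stable surfaces with
reduced boundary had been treated earlier by W.~Liu and Rollenske \cite{lr}
(see also \cite{lr2}). They combine a vanishing theorem on the non-normal
surface, a study of the singularities of its non-normal locus, a freeness
criterion for reducible curves, and a theorem of Kawachi on normal surfaces.

All these arguments lift sections from a subscheme of $X$, and so they need
a vanishing theorem on $X$. We lift first and descend afterwards. Let $Y$ be
the minimal resolution of the normalization of $X$ and let $T$ be the
coefficient one part of the boundary on $Y$. It is a nodal curve. For a point
in the image of $T$, we write down a section on the normalization of $T$ by
Riemann--Roch and average it under the gluing involution. It extends to $Y$ by
Kawamata--Viehweg vanishing, and every extension descends to $X$. For any other
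point, smooth or singular, we lift a section from one irreducible curve.

Several ideas are borrowed. The division of the problem into these two parts
appears in \cite{lr}. Lemma \ref{lem-glue} belongs to Koll\'ar's gluing theory
\cite[Chapter 5]{kollar}, and descending invariant sections is familiar from
work on abundance, for example \cite{fujino-abundance}. The second part follows
Kawachi's form \cite[Section 3]{kawachi} of the method of Ein and Lazarsfeld
\cite{ein-lazarsfeld}, and \eqref{eq-km} is a variant of an estimate of Kawachi
and Ma\c sek \cite{kawachi-masek}. We shorten Kawachi's argument by using
the usual tie-breaking trick and the reduced exceptional fiber. His analysis of
resolution graphs, which gives finer bounds, is then unnecessary. We do not
assume any of the freeness theorems just mentioned.

The paper is arranged as follows. Section \ref{sec2} settles the case $n=1$ by
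an interpolation lemma that is used again for surfaces. Section \ref{sec3}
fixes definitions and recalls the vanishing theorem. Section \ref{sec4}
explains how sections descend from $Y$ to $X$. Section \ref{sec5} proves the
case $n=2$.

Varieties are reduced, but may be reducible or disconnected. A finite subset
of a smooth curve is identified with the corresponding reduced divisor.

\section{Semi-log canonical curves}\label{sec2}

We begin with the interpolation lemma.

\begin{lem}\label{lem-interp}
Let $h\colon V\to X$ be a morphism from a smooth projective curve to a variety,
let $\mathcal L$ be a line bundle on $X$, and let $\Sigma\subset V$ be a finite
set. Assume that
\[
\deg_\Gamma h^*\mathcal L>\deg_\Gamma(K_V+\Sigma)
\]
for each component $\Gamma$ of $V$ not contracted by $h$. Choose
$e_P\in\mathcal L\otimes\mathbb C(P)$ for each $P\in h(\Sigma)$. Then there is
$s\in H^0(V,h^*\mathcal L)$ with $s(Q)=e_{h(Q)}$ for all $Q\in\Sigma$.
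\end{lem}

\begin{proof}
The components of $V$ are disjoint, so we treat them one at a time. On a
contracted component, take a constant section. On any other component $\Gamma$,
Serre duality gives $H^1(\Gamma,h^*\mathcal L(-\Sigma))=0$, so the values on
$\Sigma\cap\Gamma$ can be prescribed freely.
\end{proof}

\begin{thm}\label{thm-curve}
Let $D$ be a Cartier divisor on a projective semi-log canonical curve
$(X,\Delta)$. If $A=D-(K_X+\Delta)$ has degree $>1$ on each irreducible
component, then $|D|$ has no base points.
\end{thm}

\begin{proof}
The curve $X$ is nodal. Let $h\colon V\to X$ be its normalization and let $N$
be the preimage of the nodes, so that $h^*K_X\sim K_V+N$. Given $P\in X$,
choose $Q\in h^{-1}(P)$ and put $\Sigma=N\cup\{Q\}$. Since $\Delta\geq 0$, we have
\[
\deg_\Gamma(h^*D-K_V-\Sigma)\geq\deg_\Gamma h^*A-1>0
\]
on each component $\Gamma$ of $V$. Apply Lemma \ref{lem-interp} with
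$e_P\neq0$. The resulting section has equal values at the two points over
each node. Hence it comes from a section of $\mathcal O_X(D)$, and this is
nonzero at $P$.
\end{proof}

We will also need a classical fact on curves with possibly worse singularities
(cf.~\cite[Section 1]{hartshorne}).

\begin{lem}\label{lem-gor}
Let $\Gamma$ be an irreducible projective Gorenstein curve and let $\mathcal N$
be a line bundle of degree $>1$ on it. Then $\omega_\Gamma\otimes\mathcal N$ is
globally generated.
\end{lem}

\begin{proof}
If $Q$ is a base point, then
$H^1(\Gamma,\mathcal I_Q\otimes\omega_\Gamma\otimes\mathcal N)\neq0$. By duality
there is a nonzero map $\mathcal I_Q\otimes\mathcal N\to\mathcal O_\Gamma$. It
is injective and its cokernel has finite length. Therefore
$\chi(\mathcal O_\Gamma)\geq\chi(\mathcal I_Q\otimes\mathcal N)
=\chi(\mathcal O_\Gamma)+\deg\mathcal N-1$, a contradiction.
\end{proof}

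\section{Preliminaries}\label{sec3}

We write $\lfloor\Theta\rfloor$ for the round-down of an $\mathbb R$-divisor
$\Theta$, and $\{\Theta\}=\Theta-\lfloor\Theta\rfloor$ for its fractional part.

\begin{say}[Semi-log canonical pairs]\label{say-slc}
Let $X$ be an equidimensional $S_2$ variety whose singularities in codimension
one are double normal crossings. As usual, $K_X$ and the other divisors on $X$
are taken to be trivial at the generic points of the double locus. Let
$\Delta\geq0$ be an $\mathbb R$-divisor with $K_X+\Delta$ $\mathbb R$-Cartier.
On the normalization $\nu\colon X^\nu\to X$ we have
$\nu^*(K_X+\Delta)=K_{X^\nu}+\Delta^\nu$, where $\Delta^\nu$ is the conductor
plus the inverse image of $\Delta$. The pair $(X,\Delta)$ is
{\em semi-log canonical} when $(X^\nu,\Delta^\nu)$ is log canonical.
\end{say}

\begin{say}[Big divisors]\label{say-big}
Let $F$ and $M$ be $\mathbb R$-divisors on a connected smooth projective surface.
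If $M$ is nef, $F^2>0$ and $F\cdot M>0$, then $F$ is big, that is, $F$ is the sum
of an ample and an effective $\mathbb R$-divisor. For rational $F$ this follows
from Riemann--Roch and Kodaira's lemma. In general, $F$ is a convex combination
of nearby $\mathbb Q$-divisors, and these satisfy the same inequalities.
\end{say}

On a surface, the Kawamata--Viehweg theorem holds without a normal crossing
hypothesis. This is well known and goes back to Miyaoka and Sakai
(see \cite{sakai} and \cite{ein-lazarsfeld}). We recall the argument in order
to include real coefficients.

\begin{thm}[Vanishing theorem]\label{thm-van}
Let $L$ be a Cartier divisor and $\Theta$ an $\mathbb R$-divisor on a smooth
projective surface $Y$. If $L-(K_Y+\Theta)$ is nef and big on each component
of $Y$, then $H^1(Y,\mathcal O_Y(L-\lfloor\Theta\rfloor))=0$.
\end{thm}

\begin{proof}
Subtracting $\lfloor\Theta\rfloor$ from $L$ and $\Theta$, we may assume that
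$\lfloor\Theta\rfloor=0$. By Kodaira's lemma, we can add a small effective
$\mathbb R$-divisor to $\Theta$ so that $L-(K_Y+\Theta)$ becomes ample and
$\Theta$ becomes rational, still with $\lfloor\Theta\rfloor=0$. The
Kawamata--Viehweg theorem in Nadel's form \cite[Theorem 9.4.8]{lazarsfeld} then
says that $H^1(Y,\mathcal J(\Theta)\otimes\mathcal O_Y(L))=0$, where
$\mathcal J(\Theta)$ is the multiplier ideal. Since $\lfloor\Theta\rfloor=0$,
the sheaf $\mathcal O_Y/\mathcal J(\Theta)$ has finite support. Hence
$H^1(Y,\mathcal O_Y(L))=0$.
\end{proof}

\section{On the gluing involution}\label{sec4}

Let $(X,\Delta)$ be a projective semi-log canonical surface. Let
$f\colon Y\to X$ be the minimal resolution of $X^\nu$ followed by $\nu$, and write
\begin{equation}\label{eq-crepant}
K_Y+\Delta_Y=f^*(K_X+\Delta),\qquad T=\lfloor\Delta_Y\rfloor.
\end{equation}
By minimality, $K_Y\cdot E\geq0$ for every curve $E$ contracted by $f$. Thus
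$\Delta_Y\geq0$ by the negativity lemma. Since $(Y,\Delta_Y)$ is log canonical,
so is $(Y,T)$, and therefore $T$ is a reduced nodal curve, possibly empty.
Indeed, one blow-up excludes points of multiplicity $\geq3$, and the double
point $u^2=v^k$ has log canonical threshold $\frac12+\frac1k<1$ for $k\geq3$.

Let $V$ be the normalization of $T$, let $N\subset V$ be the preimage of the
nodes, and let $h\colon V\to X$ be the induced map. Adjunction on the smooth
surface $Y$ gives
\begin{equation}\label{eq-adj}
K_V+\Delta_V\sim_{\mathbb R}h^*(K_X+\Delta),\qquad\text{where}\quad
\Delta_V=N+\{\Delta_Y\}|_V\geq N.
\end{equation}
The strict transform of the conductor is contained in $T$. Let $V_0\subset V$
be its normalization. Exchanging the two branches of $X$ along the double locus
defines a birational, hence regular, involution $\tau$ of $V_0$. We extend
$\tau$ by the identity on $V\setminus V_0$. Then $h\circ\tau=h$, so $\tau$ acts
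on $H^0(V,h^*\mathcal L)$ for each line bundle $\mathcal L$ on $X$.

\begin{lem}[{cf.~\cite[Chapter 5]{kollar}}]\label{lem-glue}
With this notation, the following hold.
\begin{itemize}
\item[(i)] A global section of $f^*\mathcal L$ whose pull-back to $V$ is
$\tau$-invariant comes from a global section of $\mathcal L$. This applies in
particular to sections vanishing on $T$.
\item[(ii)] $\tau^*\Delta_V=\Delta_V$.
\end{itemize}
\end{lem}

\begin{proof}
There is an open set $U\subset X$ with finite complement over which $f$ is the
normalization, and whose singular points are analytically isomorphic to
$\{uv=0\}\subset\mathbb C^3$, with coordinates $u,v,w$.

(i) Two functions on the branches of $\{uv=0\}$ glue precisely when they agree
on the $w$-axis. So the section descends over $U$. It extends to $X$ because
$X$ is $S_2$.

(ii) Choose a rational section $\omega$ of $\omega_X$ that is a generator at the
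generic points of $X$ and of the double locus. Use $\omega$ to define both $K_X$
and $K_Y$. Then \eqref{eq-crepant} is an equality of divisors, and no component
of the conductor appears in it. Pulling it back to $V_0$ gives an equality of
divisors
\[
\operatorname{div}(\Res\omega)+\Delta_V|_{V_0}=(h|_{V_0})^*(K_X+\Delta).
\]
The right side is $\tau$-invariant. The dualizing sheaf of $\{uv=0\}$ has a
generator equal to $\frac{du}{u}\wedge dw$ on one branch and to
$-\frac{dv}{v}\wedge dw$ on the other. Hence $\tau^*\Res\omega=-\Res\omega$,
and $\operatorname{div}(\Res\omega)$ is $\tau$-invariant too.
\end{proof}

\section{Semi-log canonical surfaces}\label{sec5}

We can now complete the proof of Theorem \ref{thm-main}.

\begin{thm}\label{thm-surface}
Let $D$ be a Cartier divisor on a projective semi-log canonical surface
$(X,\Delta)$. Suppose that $A=D-(K_X+\Delta)$ satisfies $A^2\cdot X_i>4$ for all
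irreducible components $X_i$ of $X$, and $A\cdot C\geq2$ for all curves
$C\subset X$. Then $|D|$ has no base points.
\end{thm}

\begin{proof}
We keep the notation of Section \ref{sec4} and put
\[
L=f^*D,\qquad M=f^*A=L-(K_Y+\Delta_Y).
\]
On each component of $Y$, the divisor $M$ is nef and $M^2>4$. Fix $P\in X$.

\begin{step}[Points of $f(T)$]\label{step1}
Suppose that $P=h(Q)$ for some $Q\in V$. Put
\[
\Sigma=\Supp\lfloor\Delta_V\rfloor\cup\{Q,\tau(Q)\}.
\]
This set contains $N$, and $\tau(\Sigma)=\Sigma$ by Lemma \ref{lem-glue} (ii).

Let $\Gamma$ be a component of $V$ not contracted by $h$, and let $m$ be the
degree of $\Gamma\to h(\Gamma)$. Then $\Gamma$ contains at most $m$ points of
the set $\{Q,\tau(Q)\}$. Indeed, if it contains two, then $\tau$ is a nontrivial
automorphism of $\Gamma$ over $X$, and so $m\geq2$. By \eqref{eq-adj},
\[
\deg_\Gamma(h^*D-K_V-\Sigma)\geq m\,(A\cdot h(\Gamma))-m>0.
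\]
Choose vectors as in Lemma \ref{lem-interp} with $e_P\neq0$, and let
$s\in H^0(V,h^*\mathcal O_X(D))$ be the section it provides. Since
$\tau(\Sigma)=\Sigma$ and $h\circ\tau=h$, the invariant section
\[
s'=\tfrac12(s+\tau^*s)
\]
has the same values on $\Sigma$ as $s$. The two points over a node of $T$ lie in
$\Sigma$ and have the same image in $X$. So $s'$ descends to a section of
$\mathcal O_T(L)$. This extends to $Y$, because $H^1(Y,\mathcal O_Y(L-T))=0$ by
Theorem \ref{thm-van}. By Lemma \ref{lem-glue} (i), the extension comes from a
section of $\mathcal O_X(D)$. Its value at $P$ is $e_P\neq0$.
\end{step}

For the rest of the proof, suppose that $P\notin f(T)$. Then $P$ is not on the
double locus, so $X$ is normal at $P$ by Serre's criterion. By Lemma
\ref{lem-glue} (i), it suffices to find a section of $\mathcal O_Y(L-T)$ that is
nonzero at some point over $P$. We may therefore replace $Y$ by its component
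containing $f^{-1}(P)$. If $P$ is a smooth point of $X$, we also blow up the
point $f^{-1}(P)$ and replace $L$, $M$, $T$ and $K_Y+\Delta_Y$ by their
pull-backs. This does not change $H^0(Y,\mathcal O_Y(L-T))$. In either case, the
reduced fiber over $P$ is now a connected curve $Z=\sum E_i$ disjoint from $T$.

\begin{step}[A big divisor]\label{step2}
Write
\[
\Delta_Y=\Delta'+Z-G,\qquad G=\sum a_iE_i,
\]
where no $E_i$ appears in $\Delta'$. Then $\Delta'\geq0$ and
$\lfloor\Delta'\rfloor=T$. We claim that
\begin{equation}\label{eq-bounds}
0\leq a_i\leq2\quad\text{for all $i$},\qquad G^2\geq-4.
\end{equation}
If $P$ is smooth, then $Z=E_1$ is a $(-1)$-curve and $a_1=2-\mult_P\Delta$,
which is nonnegative by log canonicity. The claim follows.

If $P$ is singular, then $0<a_i\leq1$, since $\Delta_Y\geq0$ and
$E_i\not\subset T$. From $(K_Y+\Delta_Y)\cdot E_i=0$ and $\Delta'\cdot E_i\geq0$
we get $G\cdot E_i\geq(K_Y+Z)\cdot E_i$. Using this, then $K_Y\cdot E_i\geq0$,
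and then this again, we obtain
\begin{equation}\label{eq-km}
G^2\geq(K_Y+Z)\cdot G\geq G\cdot Z\geq(K_Y+Z)\cdot Z=2p_a(Z)-2\geq-2.
\end{equation}
The last inequality holds because $Z$ is reduced and connected. This proves
\eqref{eq-bounds}.

Since $M\cdot G=0$, we have $(M-G)^2=M^2+G^2>0$ and $(M-G)\cdot M>0$. So $M-G$
is big by \ref{say-big}, and we can write
\[
M=H+B\qquad\text{with $H$ ample and $B\geq G$.}
\]
\end{step}

\begin{step}[Choice of a curve]\label{step3}
Ampleness is an open condition, so we are free to move a small effective
$\mathbb R$-divisor from $H$ to $B$. Thus we may assume that $Z\subset\Supp B$.
Consider the numbers
\[
\frac{1-\mult_C\Delta_Y}{\mult_CB},
\]
where $C$ runs over the components of $B$ that meet $Z$, including the $E_i$.
The numerators are positive, with at most one exception: the numerator $a_1$ may
be zero when $P$ is smooth. After increasing the coefficients of $B$ slightly,
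we may therefore assume that these numbers are distinct. Let $c$ be the smallest
one, attained at $C=\Gamma$. We have $0\leq c\leq1$ because $B\geq G$.

Put $\Theta=\Delta_Y+cB$. Then $\Gamma$ has coefficient $1$ in $\Theta$, every
other irreducible curve meeting $Z$ has coefficient $<1$, and
\begin{equation}\label{eq-rest}
L-(K_Y+\Theta)=(1-c)M+cH
\end{equation}
is nef and big.

Moreover, $\Theta$ is effective. The only coefficient in doubt is that of $E_1$,
when $P$ is smooth and $\Gamma\neq E_1$. In that case \eqref{eq-rest} gives
\[
0\geq(K_Y+\Theta)\cdot E_1\geq-1-\mult_{E_1}\Theta+\Gamma\cdot E_1
\geq-\mult_{E_1}\Theta.
\]
It follows that $\lfloor\Theta\rfloor=\Gamma+R$, where $R\geq T$ and $R$ is
disjoint from $Z$. By Theorem \ref{thm-van}, the map
\begin{equation}\label{eq-lift}
H^0(Y,\mathcal O_Y(L-R))\longrightarrow H^0(\Gamma,\mathcal O_\Gamma(L-R))
\end{equation}
is onto.
\end{step}

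\begin{step}[Sections on the curve]\label{step4}
We show that $\mathcal O_\Gamma(L-R)$ is globally generated.

\begin{case}
If $\Gamma\subset Z$, then this line bundle is trivial, since $f(\Gamma)$ is a
point and $R$ does not meet $\Gamma$.
\end{case}

\begin{case}
If $\Gamma\not\subset Z$, then $c>0$. Since $\Gamma$ meets $Z$, its image
$f(\Gamma)$ is a curve, and so $M\cdot\Gamma\geq2$. Choose $E_i$ meeting
$\Gamma$. Its coefficient in $\Theta$ lies in $[0,1)$, and $\Gamma$ does not
appear in $\{\Theta\}$. Hence $B\geq G$ and \eqref{eq-bounds} give
\[
\{\Theta\}\cdot\Gamma\geq\mult_{E_i}\Theta\geq1-a_i+ca_i\geq1-2(1-c).
\]
Together with \eqref{eq-rest} and $cH\cdot\Gamma>0$, this yields
\begin{align*}
(L-R-K_Y-\Gamma)\cdot\Gamma
&=(1-c)M\cdot\Gamma+cH\cdot\Gamma+\{\Theta\}\cdot\Gamma\\
&>2(1-c)+1-2(1-c)=1.
\end{align*}
Since $\omega_\Gamma=\mathcal O_\Gamma(K_Y+\Gamma)$, Lemma \ref{lem-gor} applies.
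\end{case}

In both cases, take a section of $\mathcal O_\Gamma(L-R)$ that is nonzero at a
point of $\Gamma\cap Z$, and lift it by \eqref{eq-lift}. The inclusion
$\mathcal O_Y(L-R)\subset\mathcal O_Y(L-T)$ is an isomorphism near $Z$. So we
obtain a section of $\mathcal O_Y(L-T)$ that is nonzero at a point over $P$.
\end{step}

Thus no point $P\in X$ is a base point of $|D|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $D_0=\pm I(K_X+\Delta)$, with the sign that makes $D_0$ ample, and let
$D=mD_0$. Then $A=tD_0$ with $t=m\mp1/I$, and $t>2$ in every case listed. Since
$D_0$ is an ample Cartier divisor, $A^2\cdot X_i\geq t^2>4$ and
$A\cdot C\geq t>2$. Now use Theorem \ref{thm-surface}.
\end{proof}

\end{document}
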